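\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\etal}{{\it et al.}}

\begin{document}
\title{Theory of transverse and longitudinal relaxations of $^{55}$Mn in
molecular cluster magnet Mn$_{12}$Ac beyond the two-level and
weak-collision approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation times $T_2$ and $T_1$ of $^{55}$Mn in Mn$_{12}$Ac are
calculated for thermal jumps of the cluster spin among any number of
levels, without expanding in the fluctuating hyperfine field. For $T_2$
we obtain a continued fraction, with a rigorous error bound on the echo.
For $T_1$ we prove that
$T_1^{-1}\le\sum_{n<l}p_nW_{nl}|{\bf e}_n-{\bf e}_l|^2$, where $p_nW_{nl}$
is the number of jumps per second from level $n$ to level $l$ and
${\bf e}_n$ is the direction of the local field in level $n$. A converse
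bound shows that equality holds to about 0.2\% for the parameters of
Mn$_{12}$Ac at low temperatures. There $T_2/T_1\simeq\theta^2$, where
$\theta$ is the angle between the local fields in the two lowest levels.
It follows that the accepted formula $T_1^{-1}\propto1/\tau_0\omega_N^2$
fails for $^{55}$Mn. For a rigid cluster spin the zero-field rate vanishes
for every hyperfine tensor, and quadrupole coupling and stray fields leave
it at least fifty times below the measured rate. We then show that the
admixture of excited multiplets produces a hyperfine term cubic in $S_z$,
which relaxes even the isotropically coupled Mn$^{4+}$ nuclei. A rough
estimate of this term gives $\theta\approx0.8^\circ$--$1.8^\circ$,
against the $4^\circ$ that the data would require.
\end{abstract}
\maketitle

\section{Introduction\label{sec:intro}}
Molecular cluster magnets provide crystals of identical large spins whose
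thermal and quantum motions can be studied in detail. The best known is
Mn$_{12}$O$_{12}$(CH$_3$COO)$_{16}$(H$_2$O)$_4$ (Mn$_{12}$Ac).~\cite{Lis}
Its twelve manganese spins couple to $S=10$, and its magnetization shows
slow relaxation~\cite{Sessoli} and resonant tunneling.~\cite{QTM}

The motion of this spin within one well of the anisotropy potential is
seen by NMR. Lascialfari \etal~\cite{Lasc} and Furukawa
\etal~\cite{Furu01} described the proton and $^{55}$Mn longitudinal rates
by a weak-collision formula with an adjustable transverse coupling. Goto
\etal~\cite{Goto} measured both $^{55}$Mn rates. Keeping two levels with
lifetimes $\tau_0\gg\tau_1$, they obtained
\begin{subequations}\label{eq:old}
\begin{align}
\frac1{T_2}&=\frac1{\tau_0}\,
\frac{(\gamma_Nh_z\tau_1)^2}{1+(\gamma_Nh_z\tau_1)^2},\label{eq:oldT2}\\
\frac1{T_1}&=\frac{2(\gamma_Nh_\perp)^2}{\tau_0\omega_N^2},\label{eq:oldT1}
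\end{align}
\end{subequations}
where $h_z$ and $h_\perp$ are the components of the jump of the local
field and $\omega_N$ is the Larmor frequency. The first equation rests on
the nonlinear theory of Kohmoto \etal~\cite{Kohmoto} The second is
perturbative, with $h_\perp$ ascribed to the off-diagonal hyperfine
element $A_{xz}$. They left two problems open: the inclusion of higher
levels, and the relaxation of the Mn$^{4+}$ nuclei, for which $A_{xz}=0$.

Later theories improved the electronic correlation function, by spin-wave
theory~\cite{Yama} and by the full master equation,~\cite{Santini} but
kept the weak-collision treatment of the nucleus. Morello and de
Jongh~\cite{Morello} ascribed the Mn$^{4+}$ rate to thermally assisted
tunneling, and retained the intrawell mechanism for Mn$^{3+}$.

Nonperturbative treatments of jumps exist in other fields. The general
equation of motion was given by Blume.~\cite{Blume} Projecting the nuclear
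state on the new eigenstates after each jump is an established
approximation for slow motion,~\cite{Slow} and strong collisions have been
invoked for tunneling in Fe$_8$.~\cite{Baek} Approximate rates are known
for chemical exchange~\cite{Trott} and for optically excited
defects.~\cite{Jiang}

In the present work we prove that the projection approximation always
gives a lower bound on $T_1$, and we bound its error with the best
possible constant. This holds for any number of levels and any nuclear
Hamiltonian, and leads to Eq.~(\ref{eq:main}), which replaces
Eq.~(\ref{eq:oldT1}). It shows that $A_{xz}$ causes no relaxation in zero
field, so that the difficulty noticed for Mn$^{4+}$ concerns all three
sites. We then derive a coupling that does cause relaxation. To our
knowledge the two-sided bound and these two consequences are new.

Section~\ref{sec:prop} defines the model, and Sec.~\ref{sec:exp} recalls
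the published data. The derivations are given in Sec.~\ref{sec:an} and
the numerical comparison in Sec.~\ref{sec:disc}. The last section is a
summary.

\section{Properties of $\mbox{Mn}_{12}\mbox{Ac}$\label{sec:prop}}
\subsection{Structure and magnetic properties}
The cluster has $S_4$ symmetry about the $c$-axis, taken as $z$. It
contains four Mn$^{4+}$ ions of spin 3/2, called Mn(1), and two sets of
four Mn$^{3+}$ ions of spin 2, called Mn(2) and Mn(3). The Jahn-Teller
axes of Mn(2) and Mn(3) are tilted from $z$ by $\alpha_2=11.7^\circ$ and
$\alpha_3=36.2^\circ$.~\cite{Goto}

The ground multiplet has the energies $-Dm^2-Bm^4$, with $D=0.548$\,K and
$B=1.17$\,mK.~\cite{Mirebeau} We label the levels of one well by
$n=0,1,\dots,N$, with $m_n=S-n$. The first two spacings are
$\Delta_1=14.4$\,K and $\Delta_2=12.2$\,K. Reversal of the cluster spin is
not considered.

Phonons cause jumps $n\to l$ at rates $W_{nl}$. We assume only that the
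jumps form a Markov process with $W_{n,n+1}>0$ and obey detailed balance,
\begin{equation}
p_nW_{nl}=p_lW_{ln},\qquad \frac1{\tau_n}\equiv\sum_{l\ne n}W_{nl},
\label{eq:db}
\end{equation}
where $p_n$ is the Boltzmann population.

\subsection{Hyperfine interaction tensor}
While the cluster is in level $n$, the nucleus ($I=5/2$) has the
Hamiltonian ($\hbar=1$)
\begin{equation}
{\cal H}_n=\bm\omega_n\cdot{\bf I}+{\cal H}_Q,\qquad
\bm\omega_n=A\<{\bf s}\>_n-\gamma_N{\bf H}.
\label{eq:Hn}
\end{equation}
Here ${\bf s}$ is the spin of its own ion, $A$ the hyperfine tensor,
${\bf H}$ the external field, and ${\cal H}_Q$ the quadrupole coupling. We
write $\bm\omega_n=\omega_n{\bf e}_n$ with $|{\bf e}_n|=1$. The angle
between ${\bf e}_n$ and ${\bf e}_l$ is $\theta_{nl}$, and
$\theta\equiv\theta_{01}$.

The zero-field frequencies of the three sites are 230, 279, and 364\,MHz,
and the quadrupole splittings are 0.72, 4.3, and 2.9\,MHz. The tensor $A$
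is isotropic for Mn(1). In MHz, $(A_{xx},A_{yy},A_{zz},A_{xz})$ is
$(254,176,140,-24.7)$ for Mn(2) and $(221,181,182,-53.0)$ for
Mn(3).~\cite{Goto,Kubo}

As in Ref.~\onlinecite{Goto}, the nucleus does not act back on the jumps,
and hyperfine matrix elements between different levels are dropped. The
latter mix the low levels with probabilities of order $10^{-6}$ or less.
Below, ``exact'' means exact within Eqs.~(\ref{eq:db}) and (\ref{eq:Hn}).

\section{Published results for the relaxation rates\label{sec:exp}}
We report no new measurements and use the following findings of
Ref.~\onlinecite{Goto}. Between 1.5 and 2.5\,K both rates follow
$\tau_0^{-1}$, and in zero field
\begin{equation}
T_2/T_1\approx5\times10^{-3}.\label{eq:obs}
\end{equation}
The rate $T_2^{-1}$ is nearly the same at all sites, and its magnitude
gives $\tau_1\approx10^{-7}$\,s. The rate $T_1^{-1}$ is about twice as
large for Mn$^{3+}$ as for Mn$^{4+}$. In a field $H_0$ along the cluster
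moment, $T_1^{-1}$ of Mn(1) falls slightly faster than $T_2^{-1}$.

\section{Analysis\label{sec:an}}
\subsection{Transverse relaxation rate}
In this subsection only, we neglect the small angles $\theta_{nl}$ and take
the ${\cal H}_n$ to commute. Let $\delta_n$ be the shift of the observed
nuclear frequency in level $n$ relative to level 0, and let
\[
\psi_n(\tau)=\Bigl\<\exp\Bigl(i\int_0^\tau\delta_{n(t)}dt\Bigr)
\Bigr\>_{n(0)=n}.
\]
Given the level at the time of the refocusing pulse, the past and the
future are independent. By detailed balance they have the same statistics.
The normalized echo is therefore
\begin{equation}
E(2\tau)=\sum_np_n|\psi_n(\tau)|^2.\label{eq:echo}
\end{equation}

Let $\Phi_n$ be the mean phase factor accumulated from level $n$ until the
first arrival at level 0. Averaging over the first jump gives
\begin{equation}
(\tau_n^{-1}-i\delta_n)\Phi_n=\sum_{l\ne n}W_{nl}\Phi_l\quad(n\ge1),
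\label{eq:Phi}
\end{equation}
with $\Phi_0=1$. The mean phase factor of one whole excursion from the
ground level is $\Phi=\tau_0\sum_{n\ge1}W_{0n}\Phi_n$. With
$\epsilon=1-p_0$ we shall show that
\begin{subequations}\label{eq:T2}
\begin{gather}
\bigl|E(2\tau)-e^{-2\tau/T_2}\bigr|\le\epsilon\,(5+4\tau/\tau_0),\\
\frac1{T_2}=\frac{1-{\rm Re}\,\Phi}{\tau_0}.
\end{gather}
\end{subequations}

Start in level 0, and let $\ell(t)\le t$ be the time spent there up to
$t$. On the clock $\ell$, the excursions form a Poisson process of rate
$\tau_0^{-1}$ and carry independent phases. The excursions that begin at
$\ell\le\tau$ thus have the total mean phase factor
$\exp[-(1-\Phi)\tau/\tau_0]$.

Their total phase equals the true phase at time $\tau$ except in two
events. The first is that the cluster is excited at time $\tau$. This has
probability at most $\epsilon$, because under detailed balance the return
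probability to level 0 is $p_0$ plus exponentials with nonnegative weights.
The second is that the cluster is in level 0 but leaves it within a further
time $\tau-\ell(\tau)$. This has probability at most
$\<\tau-\ell(\tau)\>/\tau_0\le\epsilon\tau/\tau_0$. Hence
\[
\bigl|\psi_0(\tau)-e^{-(1-\Phi)\tau/\tau_0}\bigr|
\le2\epsilon(1+\tau/\tau_0).
\]
Taking squared moduli at most doubles the error, and Eq.~(\ref{eq:echo})
gives $|E-|\psi_0|^2|\le\epsilon$. This proves Eq.~(\ref{eq:T2}).

For jumps between adjacent levels, Eq.~(\ref{eq:Phi}) is solved by
\begin{equation}
\Phi=\cfrac{W_{10}}{\tau_1^{-1}-i\delta_1-
\cfrac{W_{12}W_{21}}{\tau_2^{-1}-i\delta_2-\cdots}}\,.
\end{equation}
For two levels this reproduces Eq.~(\ref{eq:oldT2}). In general,
Eq.~(\ref{eq:Phi}) and $|\Phi_l|\le1$ give
$|\Phi|\le\max_{n\ge1}(1+\delta_n^2\tau_n^2)^{-1/2}$. The strong-collision
law $T_2^{-1}=\tau_0^{-1}$ therefore survives the inclusion of the higher
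levels when all $|\delta_n|\tau_n\gg1$.

\subsection{Longitudinal relaxation rate}
The ${\cal H}_n$ may now be any finite Hermitian matrices. An observable
is a set $F=\{F_n\}$ of Hermitian nuclear operators, one for each level. We
define $(F,G)=\sum_np_n\Tr F_nG_n$ and $|F_n|^2=\Tr F_n^2$. For $(F,F)=1$
the relaxation function is~\cite{Blume}
\begin{equation}
C(t)=(F,e^{-(K+L)t}F),
\end{equation}
with
\[
(KF)_n=\sum_lW_{nl}(F_n-F_l),\quad (LF)_n=-i[{\cal H}_n,F_n].
\]
The operator $L$ is antisymmetric. By detailed balance $K$ is symmetric,
and
\begin{equation}
(F,KF)=\tfrac12\sum_{n,l}p_nW_{nl}|F_n-F_l|^2.\label{eq:dir}
\end{equation}

Let $P$ be the orthogonal projection on the sets with
$[{\cal H}_n,F_n]=0$ for all $n$, and let $Q=1-P$. We consider
longitudinal observables, for which $PF=F$. The projection approximation
replaces $C(t)$ by
\[
C_*(t)=(F,e^{-PKPt}F).
\]
For nondegenerate ${\cal H}_n$ with eigenstates $|n,\mu\>$, this is the
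solution of a rate equation with the rates $W_{nl}|\<l,\nu|n,\mu\>|^2$.

Denote the Laplace transforms by $\hat C(\lambda)$ and
$\hat C_*(\lambda)$. Let $\Omega_n$ be the smallest nonzero level spacing
of ${\cal H}_n$, and put $\Gamma=(F,KF)$. Then for every $\lambda>0$
\begin{subequations}\label{eq:thm}
\begin{gather}
\frac1{\lambda+\Gamma}\le\hat C_*(\lambda)\le\hat C(\lambda)
\le[1+\eta(\lambda)]\,\hat C_*(\lambda),\\
\eta(\lambda)=\max_n\frac{4+2\lambda\tau_n}{(\Omega_n\tau_n)^2}.
\end{gather}
\end{subequations}
The proof uses the splitting into symmetric and antisymmetric parts that is
familiar from nonreversible diffusions, where the limit of large $L$ is
known to be governed by the kernel of $L$.~\cite{Duncan}

Put $K_\lambda=K+\lambda$ and $\|G\|^2=(G,K_\lambda G)$. Define $U$ and
$X=PX$ by
\[
(K_\lambda+L)U=F,\qquad PK_\lambda X=F.
\]
Then $\hat C=(F,U)=\|U\|^2$ and $\hat C_*=(F,X)=\|X\|^2$. The first
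inequality is the Schwarz inequality
\[
1=(F,K_\lambda X)^2\le(\lambda+\Gamma)\|X\|^2.
\]
Since $LX=0$, we have $(X,K_\lambda U)=(X,F)=\hat C_*$. For $Y=U-X$ this
gives
\[
\|Y\|^2=\hat C-\hat C_*,
\]
which proves the second inequality.

For the third, note that $(K_\lambda+L)Y=-QKX$. The operator $L$ is
invertible on the range of $Q$, so that $-QKX=LG$ with
$|G_n|\le|(KX)_n|/\Omega_n$. By antisymmetry,
\[
\|Y\|^2=(Y,LG)=-(LY,G)=(K_\lambda Y,G),
\]
and hence $\|Y\|\le\|G\|$. Equation~(\ref{eq:dir}) and
$|G_n-G_l|^2\le2|G_n|^2+2|G_l|^2$ give
\[
\|G\|^2\le\sum_np_n(2\tau_n^{-1}+\lambda)|G_n|^2,
\]
while the Schwarz inequality gives
\[
|(KX)_n|^2\le\tau_n^{-1}\sum_lW_{nl}|X_n-X_l|^2.
\]
Together they yield $\|G\|^2\le\eta\,(X,KX)\le\eta\,\hat C_*$. This
completes the proof of Eq.~(\ref{eq:thm}).

We define $T_1=\hat C(0^+)$, the area under the relaxation curve, and
likewise $T_*=\hat C_*(0^+)$. Now let ${\cal H}_Q=0$, so that
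$\Omega_n=\omega_n$, and let $F_n\propto{\bf e}_n\cdot{\bf I}$ be the
nuclear polarization. If the ${\bf e}_n$ are not all collinear, we obtain
our main result,
\begin{subequations}\label{eq:main}
\begin{gather}
\frac{\Gamma}{(1+\eta)(1+\zeta)}\le\frac1{T_1}\le\Gamma,\\
\Gamma=\sum_{n<l}p_nW_{nl}\,|{\bf e}_n-{\bf e}_l|^2 .
\end{gather}
\end{subequations}
The upper bound holds in the collinear case too. The error terms are
\[
\eta=\max_n\frac4{(\omega_n\tau_n)^2},\quad
\zeta=\sum_{n<N}\frac{\Gamma j_n^2}
{p_nW_{n,n+1}\cos^2(\theta_{n,n+1}/2)},
\]
where
\[
j_n=\sum_{l\le n}\Bigl(p_l-\frac{v_l}\Gamma\Bigr),\quad
v_n=\sum_lp_nW_{nl}(1-\cos\theta_{nl}).
\]
Since $\sum_nv_n=\Gamma$, we have $|j_n|\le1$ and $j_N=0$. Thus $\zeta$
is of second order in the angles. At low temperatures $j_0\to1/2$ and
$\zeta\to\tan^2(\theta/2)$.

In view of Eq.~(\ref{eq:thm}), it remains to show that
$\Gamma T_*\le1+\zeta$. The operators linear in ${\bf I}$ are invariant
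under $K$, $L$, and $P$, and we identify them with vectors. Set
$\lambda=0$ and write $X'=X-F/\Gamma=\{x_n{\bf e}_n\}$. From $PKX=F$ we
get both $\|X'\|^2=T_*-1/\Gamma$ and
\[
\|X'\|^2=\sum_nx_n\Bigl(p_n-\frac{v_n}\Gamma\Bigr)
=\sum_{n<N}j_n(x_n-x_{n+1}).
\]
Projection on the bisector of ${\bf e}_n$ and ${\bf e}_l$ shows that
$|x_n{\bf e}_n-x_l{\bf e}_l|\ge|x_n-x_l|\cos(\theta_{nl}/2)$. By
Eq.~(\ref{eq:dir}) and the Schwarz inequality, the last sum is then at
most $(\zeta/\Gamma)^{1/2}\|X'\|$. Hence $\|X'\|^2\le\zeta/\Gamma$, as
required.

The rate $\Gamma$ contains the directions of the local fields but not
their magnitudes. At low temperatures only the pair $(0,1)$ matters. For
strong collisions and small $\theta$, Eqs.~(\ref{eq:T2}) and
(\ref{eq:main}) then give
\begin{equation}
T_2/T_1\simeq\theta^2,\label{eq:ratio}
\end{equation}
which is free of the spin-phonon constant.

For a nuclear multipole of rank $k$ about ${\bf e}_n$, $\cos\theta_{nl}$
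is replaced by the Legendre polynomial $P_k(\cos\theta_{nl})$. At small
angles the rate becomes $k(k+1)\Gamma/2$. The ranks 1, 3, and 5 therefore
decay in the ratio $1:6:15$ used in Ref.~\onlinecite{Goto} to extract
$T_1$.

The constant 4 in $\eta$ cannot be reduced. To see this, take two levels,
write $U_n={\bf u}_n$, and put ${\bf d}={\bf u}_0-{\bf u}_1$. Then
\[
\frac{\bf d}{\tau_0}+\bm\omega_0\times{\bf u}_0={\bf e}_0,\qquad
-\frac{\bf d}{\tau_1}+\bm\omega_1\times{\bf u}_1={\bf e}_1,
\]
and $T_1=|{\bf d}|^2/(\tau_0+\tau_1)$. The longitudinal components give
${\bf d}\cdot{\bf e}_0=\tau_0$ and ${\bf d}\cdot{\bf e}_1=-\tau_1$, which
fix ${\bf d}$ in the plane of the two axes. The transverse components show
that its normal part equals that of
$({\bf e}_0/\omega_0\tau_0+{\bf e}_1/\omega_1\tau_1)\times{\bf d}$. Thus
\begin{multline}
(\tau_0+\tau_1)\,T_1\sin^2\theta
=\tau_0^2+2\tau_0\tau_1\cos\theta+\tau_1^2\\
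+\Bigl(\frac{\tau_1+\tau_0\cos\theta}{\omega_0\tau_0}
+\frac{\tau_0+\tau_1\cos\theta}{\omega_1\tau_1}\Bigr)^2 ,
\end{multline}
a formula of the type known for two-site exchange.~\cite{Trott} The first
line alone gives $T_*$. For equal lifetimes, equal frequencies, and
$\theta\to0$, we find $T_1/T_*\to1+4/(\omega_0\tau_0)^2$.

\subsection{Rigid cluster spin\label{sec:rigid}}
If the cluster stays strictly within the $S=10$ multiplet, the
Wigner-Eckart theorem gives $\<{\bf s}\>_n=c\,m_n\hat{\bf z}$. For a field
along $z$,
\[
\bm\omega_n=m_n{\bf a}-\gamma_NH_0\hat{\bf z},\qquad
{\bf a}=c\,(A_{xz},A_{yz},A_{zz}).
\]
Transferred and dipolar fields of the other ions of the cluster only change
the constant vector ${\bf a}$.

In zero field all the ${\bf e}_n$ coincide, and $T_1^{-1}=0$ for every
tensor $A$, every set of rates, and every temperature. Indeed,
${\bf a}\cdot{\bf I}$ commutes with all ${\cal H}_n$.
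Equation~(\ref{eq:oldT1}) misses this because it quantizes the nucleus
along $z$. The element $A_{xz}$ tilts the static field, by $10^\circ$ at
Mn(2) and $16^\circ$ at Mn(3), exactly as much as it tilts the fluctuation.

For $H_0\ne0$ we have $\sin\theta=a_\perp\gamma_NH_0/\omega_0\omega_1$,
where $a_\perp=\gamma_Nh_\perp$. At low temperatures this gives
\begin{equation}
\frac1{T_1}\simeq\frac{(\gamma_Nh_\perp)^2}{\tau_0\omega_0^2}
\Bigl(\frac{\gamma_NH_0}{\omega_1}\Bigr)^2.\label{eq:rigid}
\end{equation}
The last factor is close to one for protons in a strong field, where the
usual form is recovered. It is small for $^{55}$Mn.

Two perturbations remain in nominally zero field. The first is a transverse
stray field $H_\perp$. With $b=g\mu_BH_\perp$, first-order perturbation
theory gives $\<S_\perp\>_0=bS/\Delta_1$ and
$\<S_\perp\>_1=b[(2S-1)/\Delta_2-S/\Delta_1]$. The internal field at
Mn(1), $H_{\rm int}=21.8$\,T, is parallel to the cluster moment. The
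resulting angle is
\begin{equation}
\theta_H=\frac{2S-1}{S-1}\Bigl(\frac b{\Delta_2}-\frac b{\Delta_1}\Bigr)
+\frac{H_\perp}{(S-1)H_{\rm int}}.\label{eq:thetaH}
\end{equation}
The two terms are 0.035 and 0.005\,rad per tesla.

The second is the quadrupole coupling
\[
{\cal H}_Q=\frac{\omega_Q}6\bigl[3I_Z^2-I(I+1)+\eta_Q(I_X^2-I_Y^2)\bigr],
\]
with arbitrary principal axes and $|\eta_Q|\le1$. We apply
Eq.~(\ref{eq:thm}) to the longitudinal observable
$F_n\propto{\cal H}_n/\omega_n$, which differs from the polarization only
by a term of relative order $\omega_Q/\omega_n$. We have
$\Tr{\cal H}_Q{\bf I}=0$, and for $I=5/2$
\[
\frac{\Tr{\cal H}_Q^2}{\Tr I_z^2}
=\frac8{15}\Bigl(1+\frac{\eta_Q^2}3\Bigr)\omega_Q^2
\le\frac{32}{45}\omega_Q^2 .
\]
Equation~(\ref{eq:dir}) then gives the exact bound
\begin{equation}
\frac1{T_1}\le\sum_{n<l}p_nW_{nl}\Bigl[|{\bf e}_n-{\bf e}_l|^2
+\frac{32}{45}\Bigl(\frac{\omega_Q}{\omega_n}
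-\frac{\omega_Q}{\omega_l}\Bigr)^2\Bigr].\label{eq:quad}
\end{equation}

\subsection{Admixture of excited multiplets}
A larger zero-field rate requires that the direction of the ionic spin
depend on $m$. We therefore write the twelve-spin Hamiltonian as
${\cal H}_{\rm ex}+V$. The Heisenberg part ${\cal H}_{\rm ex}$ has a single
ground multiplet $|S,m\>$ of energy $E_0$. The anisotropy $V$ is quadratic
in the ionic spins and has $S_4$ symmetry. Its rank-1 part is the
Dzyaloshinskii-Moriya (DM) interaction, and its rank-2 part contains the
single-ion and symmetric exchange anisotropies. The mixing of multiplets by
$V$ is known to generate quartic terms in the cluster
Hamiltonian.~\cite{Smix} We apply the same idea to the hyperfine field.

Let $R$ be $({\cal H}_{\rm ex}-E_0)^{-1}$ on the excited multiplets and
zero on the ground multiplet. To first order in $V$,
\begin{equation}
\<{\bf s}\>_m=c\,m\hat{\bf z}-\<S,m|{\bf s}RV+VR{\bf s}|S,m\>.
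\label{eq:first}
\end{equation}
Mixing within the ground multiplet does not contribute. By symmetry it
changes $m$ by multiples of four, and ${\bf s}$ does not connect such
states.

Since $R$ is a scalar, a rank-$r$ part of $V$ produces tensors of rank at
most $r+1$ in Eq.~(\ref{eq:first}). Their diagonal elements are
polynomials in $m$ of degree at most $r+1$, and by time reversal the sum is
odd in $m$. To first order, $\<{\bf s}\>_m$ therefore lies along
\begin{equation}
\hat{\bf z}+\bm\beta_0+\bm\beta\,m^2,
\end{equation}
where $\bm\beta_0$ and $\bm\beta$ are constant vectors normal to $z$, and
only the rank-2 part of $V$ contributes to $\bm\beta$. The DM interaction
cants the spins,~\cite{Maz} but at this order it causes no zero-field
relaxation. Equation~(\ref{eq:main}) now gives
\begin{equation}
\Gamma=\frac{|A\hat{\bf z}\times A\bm\beta|^2}{|A\hat{\bf z}|^4}
\sum_{n<l}p_nW_{nl}\,(m_n^2-m_l^2)^2 .\label{eq:cubic}
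\end{equation}
For isotropic $A$ the prefactor is $|\bm\beta|^2$. The Mn$^{4+}$ nuclei
thus relax without any off-diagonal hyperfine element, and with the same
activation energy $\Delta_1$ as $T_2^{-1}$.

The multiplets seen by neutron scattering between 5 and 10\,meV all have
spin 9, and the next lie near 27\,meV.~\cite{Chab} The contribution of all
multiplets of spin $S-1$ can be found in closed form. By the Wigner-Eckart
theorem, the matrix elements from $|S,m\>$ to $|S-1,m-1\>$ are proportional
to $[(S+m)(S+m-1)]^{1/2}$ for $s^-$, and to $2m-S-1$ times the same root
for a rank-2 tensor. Hence $\<S,m|s^+RV|S,m\>$ is proportional to
\[
f(m)=(2m-S-1)(S+m)(S+m-1).
\]
Time reversal gives $-f(-m)$, with the same coefficient, for the other term
of Eq.~(\ref{eq:first}). Therefore
\[
\<s^+\>_m\propto f(m)-f(-m)=2m(2m^2-3S+1).
\]
Let $\varphi$ be the canting that these terms produce in the ground level.
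The canting in level 1 is then $\varphi(S-3)/(S-1)$, and for Mn(1)
\begin{equation}
\theta=\frac{2\varphi}{S-1}=\frac29\,\varphi .\label{eq:29}
\end{equation}

A longitudinal field shifts the energy denominators, but the second term
vanishes in the two lowest levels because $f(-S)=f(1-S)=0$. The ratio of
their transverse spins remains $f(S-1)/f(S)=(S-3)/S$. With
$h=H_0/H_{\rm int}$, and leaving out the DM canting, we obtain
\begin{equation}
\theta(H_0)=\varphi(H_0)\,\frac{2+3h}{(1+h)(S-1+Sh)}.\label{eq:field}
\end{equation}

\section{Discussions\label{sec:disc}}
We first evaluate the error terms. At 1.5\,K, $\epsilon=7\times10^{-5}$.
For Mn(1), $\tau_1\approx10^{-7}$\,s gives $|\delta_1|\tau_1\approx14$ and
$\omega_1\tau_1\approx130$. If the phonon rates scale as the cube of the
level spacing, as in Ref.~\onlinecite{Goto}, both products are larger for
the levels $m=8,\dots,1$. Hence $|\Phi|\lesssim0.07$ and
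$\eta\approx2\times10^{-4}$. For $\theta\le4^\circ$ the low-temperature
value of $\zeta$ is at most about $1.2\times10^{-3}$, so that
Eq.~(\ref{eq:main}) fixes $T_1$ to about 0.2\%. If the measured $T_1$ is
due to intrawell jumps, Eqs.~(\ref{eq:obs}) and (\ref{eq:ratio}) require
$\theta\approx0.07$\,rad, or $4^\circ$.

A rigid cluster spin cannot supply this rate. Take
$\omega_Q/2\pi=10$\,MHz, more than twice the largest observed splitting.
Take also $H_\perp=0.1$\,T, more than twice the field that corresponds to
the intercluster dipolar energy of 0.5\,K.~\cite{Goto}
Equations~(\ref{eq:thetaH}) and (\ref{eq:quad}) then give
$\tau_0/T_1<4\times10^{-5}$ for Mn(1). For Mn$^{3+}$ the anisotropy of $A$
enlarges the first term of $\theta_H$ by a factor of up to 1.8, and the
bound stays below $10^{-4}$. This is at least fifty times smaller than
Eq.~(\ref{eq:obs}). The agreement obtained with $A_{xz}$ in
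Ref.~\onlinecite{Goto} is therefore accidental. For the same reason, the
transverse couplings fitted in Refs.~\onlinecite{Furu01} and
\onlinecite{Yama} cannot be elements of the hyperfine tensor of a rigid
cluster.

Next we estimate $\varphi$. Unlike the results of Sec.~\ref{sec:an}, this
step treats the spins as classical vectors and has no controlled error. Let
$\bm\varphi_i$ be the small tilt of the axis of spin $i$. A bond
$J\,{\bf s}_i\cdot{\bf s}_j$ costs the energy
$\pm\frac12Js_is_j|\bm\varphi_i-\bm\varphi_j|^2$, with the upper sign for
antiparallel spins. Following Ref.~\onlinecite{Chab}, we take $J=65$\,K
between each Mn(1) and its one Mn(2) and two Mn(3) neighbors. We take
$J=7$\,K for all Mn(1) pairs and for adjacent Mn(2) and Mn(3).

We give each Mn$^{3+}$ the energy $-\kappa\cos^2\chi$, where $\chi$ is the
angle from its Jahn-Teller axis. Matching the cluster anisotropy,
\[
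4\kappa[P_2(\cos\alpha_2)+P_2(\cos\alpha_3)]=S\Delta_1/2,
\]
gives $\kappa=12.7$\,K. The torques $t_i=\kappa\sin2\alpha_i$ are then
$t_2=5.1$\,K and $t_3=12.1$\,K.

Let the indices 1 and 2 denote a Mn(1) and its Mn(2) neighbor. Let the
index 3 denote the sum over its two Mn(3) neighbors divided by $\sqrt2$.
With $S_4$ symmetry, the equilibrium conditions in kelvin are
\begin{equation}
\begin{pmatrix}522&-195&-276\\-195&139&40\\-276&40&334\end{pmatrix}
\begin{pmatrix}\bm\varphi_1\\ \bm\varphi_2\\ \bm\varphi_3\end{pmatrix}
=\begin{pmatrix}0\\ {\bf t}_2\\ {\bf t}_3\end{pmatrix}.\label{eq:M}
\end{equation}
The calculated single-ion tensors of Ref.~\onlinecite{Maz} (sites 6, 9,
and 11 of its Table III) put ${\bf t}_2$ and ${\bf t}_3$ at an angle of
$18^\circ$. The solution
$\bm\varphi_1=(0.0123\,{\bf t}_2+0.0070\,{\bf t}_3)/$K then has
$\varphi\approx0.14$, and Eq.~(\ref{eq:29}) gives $\theta\approx1.8^\circ$.

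This value is probably high. With the spin weights $(-\frac32,2,2)$, the
matrix in Eq.~(\ref{eq:M}) has its lowest mode at 25\,K, whereas the
measured transition, which includes the anisotropy, is at
61\,K.~\cite{Chab} Scaling by this ratio gives $\theta\approx0.8^\circ$.
We also note that the self-consistent density-functional calculation of
Ref.~\onlinecite{Maz} found cantings of only about $10^{-3}$\,rad.

Our estimate corresponds to $T_2/T_1\approx(0.2$--$1)\times10^{-3}$ for
Mn(1). It exceeds the rigid-spin bound, but it falls short of
Eq.~(\ref{eq:obs}) by a factor of 5 to 30. We therefore do not claim a
quantitative account of the measured $T_1$. Higher orders in $V$ have not
been evaluated. Neither have tunneling in fast-relaxing
molecules~\cite{Morello} and the transfer of polarization within an
incompletely saturated line, both of which can shorten the measured time.

The field dependence offers two checks. First, Eq.~(\ref{eq:rigid}) makes
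$T_2/T_1$ rise from zero as $H_0^2$, contrary to the data. The explicit
factor in Eq.~(\ref{eq:field}) instead lowers this ratio slowly, by 24\%
at 5\,T, which is the observed trend.

Second, a transverse field adds the known tilt $\theta_H$. The cross term
with the intrinsic tilt cancels in the average over the four Mn(1) sites.
To leading order the average ratio should therefore increase by
\begin{equation}
\theta_H^2\approx1.6\times10^{-3}\,(H_\perp/1\,{\rm T})^2,
\end{equation}
with no adjustable parameter. An increase of $T_1^{-1}$ in a transverse
field has been observed, and was ascribed to the misalignment between the
internal and the total field.~\cite{Furu03} That effect corresponds to the
second term of Eq.~(\ref{eq:thetaH}), and the first term is seven times
larger. Measuring $T_1$ and $T_2$ together would test
Eq.~(\ref{eq:ratio}) directly.

\section{Conclusion}
Both $^{55}$Mn relaxation rates have been obtained for an arbitrary number
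of cluster levels, with rigorous error bounds and without the
weak-collision approximation. The strong-collision law for $T_2$ remains
valid. The perturbative law for $T_1$ is replaced by Eq.~(\ref{eq:main}),
in which the rate is set by the angles between the local fields of
different levels. For a rigid cluster spin in zero field these angles
vanish, whatever the hyperfine tensor. The mixing of multiplets by the
tilted local anisotropies makes them finite, also at the Mn$^{4+}$ site,
and leads to Eq.~(\ref{eq:cubic}). Whether this mechanism accounts for the
whole of the measured rate remains open.

\end{document}
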